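\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\title[Hadamard products of Jacobi--Trudi matrices]
{Hadamard products of Jacobi--Trudi matrices and\\ coefficientwise total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal conjectured that every minor of the Toeplitz matrix
$(e_{j-i}(x)e_{j-i}(y))$ has nonnegative coefficients. We prove this, for minors
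of all orders and all shapes, when $x$ consists of three variables and $y$ is
arbitrary. We also prove a coefficientwise version of Hutchinson's criterion for
total positivity, valid in any partially ordered algebra. It gives the analogue of
Sokal's conjecture for any finite number of variables $x$ once there are enough
Hadamard factors, and for arbitrary $x,y$ once the entries are damped by
$9^{-\binom{j-i}{2}}$. The conjecture in full is not settled here.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our subject is a conjectural coefficientwise strengthening, due to Sokal, of a
theorem of Mal\'o on polynomials with real zeros. We prove three results toward it,
Theorems~\ref{three-variable-theorem}, \ref{Hutchinson-theorem}
and~\ref{many-variable-theorem}. Their proofs occupy
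Sections~\ref{three-variable-section}, \ref{Hutchinson-section}
and~\ref{many-variable-section}, after a review of symmetric functions in
Section~\ref{review-section}.

To a sequence $a=(a_0,a_1,a_2,\ldots)$ in a commutative ring, with $a_0=1$, attach
the Toeplitz matrix
$$
T(a):=(a_{j-i})_{i,j\geq 0}, \qquad \text{where } a_k:=0 \text{ for } k<0.
$$
Suppose first that $a$ is a finite sequence of real numbers. Then all minors of
$T(a)$ are nonnegative exactly when all zeros of $\sum_k a_kt^k$ are real and
negative \cite{ASW}. Mal\'o \cite{Malo} showed that such sequences are closed under
the termwise, or {\it Hadamard}, product. Let $e_k(x)$ be the $k^{th}$ elementary
symmetric function of a set of variables $x$. Mal\'o's theorem then says that the
minors of $(e_{j-i}(x)e_{j-i}(y))$ take nonnegative values at nonnegative $x,y$.

\begin{conjecture}[Sokal; see \cite{AKOS}]
\label{Sokal-conjecture}
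Every minor of $(e_{j-i}(x)e_{j-i}(y))_{i,j\geq 0}$ has nonnegative coefficients as
a polynomial in $x$ and $y$.
\end{conjecture}

\subsection{Known cases}

\subsubsection{Restricting the shape}
Nonzero minors of $T(a)$ are indexed by skew shapes, through the dual Jacobi--Trudi
identity. Angarone, Kim, Oh and Soskin \cite{AKOS} proved
Conjecture~\ref{Sokal-conjecture} for the thin shapes that they call
{\it ribbon-like}, using Temperley--Lieb immanants. Theirs is the work closest to
ours. The results below place no restriction on the shape.

\subsubsection{Restricting the number of variables}
Order the pairs of positive integers by $(i,j)<(i',j')$ when both $i<i'$ and $j<j'$,
and give $(i,j)$ the weight $x_iy_j$. Then $e_k(x)e_k(y)$ is the generating function
for $k$-element chains. If $x$ has only two variables, the poset has no
three-element chain. It is then $(\mathbf 3+\mathbf 1)$-free, and the conjecture
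follows from Gasharov's theorem \cite{Gasharov}; see \cite{Stanley}.

With three variables this argument breaks down, since $(1,3)$ is incomparable to
every element of the chain $(1,1)<(2,2)<(3,3)$. Neither Gasharov's theorem nor its
strengthening by Hikita \cite{Hikita} applies to this poset.

\subsection{Results}

Let $\Lambda=\ZZ[e_1,e_2,\ldots]$ be the ring of symmetric functions, and let
$\varphi_a$ be the ring homomorphism on $\Lambda$ sending $e_k$ to $a_k$. Each minor
of $T(a)$ is an $\NN$-combination of the images $\varphi_a(s_\lambda)$ of Schur
functions. It is therefore also an $\NN$-combination of the images
$\varphi_a(m_\lambda)$ of monomial symmetric functions.

\subsubsection{Three variables}

\begin{theorem}
\label{three-variable-theorem}
Let $y^{(1)},\ldots,y^{(d)}$ be arbitrary sets of variables, with $d\geq 1$, and let
$$
a_k=e_k(x_1,x_2,x_3)\,e_k(y^{(1)})\cdots e_k(y^{(d)}).
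$$
Then $\varphi_a(m_\lambda)$ has nonnegative coefficients for every partition
$\lambda$, and hence so does every minor of $T(a)$. In particular,
Conjecture~\ref{Sokal-conjecture} holds when one of its two sets of variables has at
most three elements.
\end{theorem}

The assertion about $m_\lambda$ is stronger than what the conjecture asks for, and
can be read as an $e$-positivity statement. Write $f\odot g$ for the coefficientwise
product of symmetric functions, so that
$m_\lambda\odot m_\mu=\delta_{\lambda\mu}m_\lambda$.

\begin{corollary}
\label{e-positivity-corollary}
If $\alpha,\beta$ are partitions of the same size and $\alpha$ has at most three
parts, then $e_\alpha\odot e_\beta$ is an $\NN$-combination of the $e_\lambda$.
\end{corollary}

For instance,
$e_{111}\odot e_{111}=m_3+9m_{21}+36m_{111}=e_{111}+6e_{21}+12e_3$.

\subsubsection{A coefficientwise Hutchinson criterion}

Hutchinson \cite{Hutchinson} showed that a polynomial with positive coefficients has
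only real zeros if $a_k^2\geq 4a_{k-1}a_{k+1}$ for all $k$. Katkova and Vishnyakova
\cite{KV} extended the resulting criterion for total positivity to arbitrary real
matrices with positive entries. Our second result is a version for Toeplitz matrices
whose entries are only partially ordered.

\begin{definition}
An {\it ordered algebra} is a commutative $\RR$-algebra $A$ with a subset $A_+$ that
contains the nonnegative scalars and is closed under sums and products. Write
$f\geq g$ when $f-g\in A_+$.
\end{definition}

Two examples matter here. One is a polynomial ring, with $A_+$ the polynomials
having nonnegative coefficients. The other is a tensor power of
$\Lambda\otimes\RR$, with $A_+$ the elements that are {\it Schur-positive}, that is,
nonnegative combinations of products
$s_{\lambda^{(1)}}(x^{(1)})\cdots s_{\lambda^{(d)}}(x^{(d)})$.

\begin{theorem}
\label{Hutchinson-theorem}
Let $A$ be an ordered algebra. Suppose that $a_0=1,a_1,a_2,\ldots$ lie in $A_+$ and
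satisfy
\begin{equation}
\label{Hutchinson-hypothesis}
a_ia_j\ \geq\ 9^{\,j-i+1}\,a_{i-1}a_{j+1} \qquad \text{for } 1\leq i\leq j.
\end{equation}
Then every minor of $T(a)$ lies in $A_+$.
\end{theorem}

For positive real numbers, \eqref{Hutchinson-hypothesis} follows from its cases
$i=j$, so it is Hutchinson's condition with $9$ in place of $4$.

\subsubsection{Any number of variables}

\begin{theorem}
\label{many-variable-theorem}
Let $x^{(1)},\ldots,x^{(d)}$ be sets of variables, and put
$E_k:=e_k(x^{(1)})\cdots e_k(x^{(d)})$.
\begin{enumerate}
\item[(i)] If $0<q\leq \frac19$ and $a_k=q^{\binom k2}E_k$, then every minor of
$T(a)$ is Schur-positive. In particular, it has nonnegative coefficients.
\item[(ii)] If $x^{(1)}$ has $p$ variables and $d\geq \frac{11}{5}p$, then every
minor of $(E_{j-i})_{i,j\geq 0}$ has nonnegative coefficients.
\end{enumerate}
\end{theorem}

Conjecture~\ref{Sokal-conjecture} is the assertion about coefficients in (i) for
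$d=2$ and $q=1$. We have not been able to prove it when both sets have four or more
variables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reviewing symmetric functions}
\label{review-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow the notation of \cite[Chapter I]{Macdonald}. Each minor of $(e_{j-i})$ is
zero or a skew Schur function. By the Littlewood--Richardson rule it is an
$\NN$-combination of the $s_\lambda$, which in turn are $\NN$-combinations of the
$m_\lambda$. Applying $\varphi_a$ gives the facts about minors of $T(a)$ used in the
introduction.

In an ordered algebra, inequalities between elements of $A_+$ may be multiplied.
Indeed, if $f\geq g\geq 0$ and $f'\geq g'\geq 0$, then
$ff'-gg'=(f-g)f'+g(f'-g')\geq 0$. Polynomials and power series over an ordered
algebra are ordered coefficientwise.

\begin{lemma}
\label{Newton-lemma}
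Let $1\leq i\leq j$. Then $e_ie_j-e_{i-1}e_{j+1}$ is a Schur function, and
$$
e_ie_j\ \geq\ \frac{j+1}{i}\,e_{i-1}e_{j+1} \qquad \text{coefficientwise.}
$$
\end{lemma}

\begin{proof}
The first claim is the $2\times 2$ dual Jacobi--Trudi identity. For the second, take
a monomial occurring in $e_{i-1}e_{j+1}$. It has $r\leq i-1$ variables with exponent
two, and $i+j-2r$ with exponent one. The ratio of its coefficients in $e_ie_j$ and
$e_{i-1}e_{j+1}$ is
$$
\binom{i+j-2r}{i-r}\Big/\binom{i+j-2r}{i-1-r}=\frac{j+1-r}{i-r}\geq\frac{j+1}{i}.
\qedhere
$$
\end{proof}

Write $\preceq$ for dominance order on partitions of a fixed size, and set
$$
n(\lambda):=\sum_r (r-1)\lambda_r=\sum_c\binom{\lambda'_c}{2}.
$$
Let $\eps_1,\eps_2,\ldots$ be the unit vectors, let $\eps_I:=\sum_{i\in I}\eps_i$,
and let $\omega_k:=\eps_1+\cdots+\eps_k$. Thus $\nu+\omega_k$ is obtained from $\nu$
by adjoining a column of height $k$, and $\omega_0=0$.

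\begin{lemma}
\label{Pieri-lemma}
\leavevmode
\begin{enumerate}
\item[(i)] One has $e_ks_\nu=s_{\nu+\omega_k}+\sum_{\mu\in L}s_\mu$, where $L$ is a
set of partitions $\mu\prec\nu+\omega_k$ satisfying
$$
\sum_{\mu\in L}4^{\,n(\nu+\omega_k)-n(\mu)}\leq\frac12 .
$$
\item[(ii)] If $\mu\prec\lambda$, then there are a partition $\nu$ and integers
$1\leq i\leq j$ such that $\lambda=\nu+\omega_i+\omega_j$, and such that
$\kappa:=\nu+\omega_{i-1}+\omega_{j+1}$ satisfies $\mu\preceq\kappa\prec\lambda$.
Moreover, $n(\kappa)-n(\lambda)=j-i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Pieri rule, $e_ks_\nu$ is the sum of $s_{\nu+\eps_I}$ over the sets
$I=\{i_1<\cdots<i_k\}$ for which $\nu+\eps_I$ is a partition. The set
$\{1,\ldots,k\}$ gives $\nu+\omega_k$, and every other set gives a partition lower in
dominance order. One has $n(\nu+\eps_I)-n(\nu+\omega_k)=\sum_r(i_r-r)$, and the
numbers $i_r-r$ form a partition with at most $k$ parts which determines $I$. Hence
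$$
1+\sum_{\mu\in L}4^{\,n(\nu+\omega_k)-n(\mu)}
\ \leq\ \prod_{r=1}^k\frac{1}{1-4^{-r}}
\ \leq\ \frac{1}{1-\sum_{r\geq1}4^{-r}}=\frac32 .
$$

For (ii), choose $\kappa\succeq\mu$ covered by $\lambda$. By
\cite[I.(1.16)]{Macdonald}, applied to the conjugate partitions, $\kappa$ arises by
moving one box from a column of $\lambda$, of height $i$, to an earlier column, of
height $j\geq i$. This increases $n$ by $j-(i-1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Power sums and the proof of Theorem~\ref{three-variable-theorem}}
\label{three-variable-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The variables $y$ enter only through three inequalities, so we prove a more general
statement. In this section $x=(x_1,x_2,x_3)$ and $A$ is an ordered algebra. For
$b=(b_1,b_2,b_3)$ in $A_+^3$, let $\psi_b:\Lambda\to A[x]$ be the homomorphism with
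$$
\psi_b(e_k)=b_k\,e_k(x) \quad (k=1,2,3), \qquad \psi_b(e_k)=0 \quad (k\geq4).
$$

\begin{proposition}
\label{cubic-proposition}
Suppose that
\begin{equation}
\label{cubic-hypotheses}
2b_1^2\geq 3b_2, \qquad 2b_2^2\geq 3b_1b_3, \qquad b_1b_2\geq b_3 .
\end{equation}
Then $\psi_b(m_\lambda)\geq 0$ for every partition $\lambda$.
\end{proposition}

We treat in turn the partitions $(r)$, the partitions $(s,s)$, and the general case.

\subsection{One row}

Here $m_{(r)}$ is the power sum $p_r$. For nonzero $\alpha\in\NN^3$, define
$\pi_b(\alpha)\in A$ by
$$
\psi_b(p_r)=\sum_{|\alpha|=r}\pi_b(\alpha)\,x^\alpha .
$$
The next lemma eliminates one variable from a polynomial that is linear in each
variable. This is a familiar device in proofs of positivity for rational functions;
compare \cite{GRZ}.

\begin{lemma}
\label{power-sum-lemma}
Let $b\in A_+^3$ satisfy $2b_1^2\geq3b_2$. Then, for $i=1,2,3$,
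\begin{enumerate}
\item[(i)] $\pi_b(\alpha)\geq0$ for all $\alpha$,
\item[(ii)] $\pi_b(r\eps_i)=b_1^r$ for all $r\geq1$, and
\item[(iii)] $\pi_b(\alpha+\eps_i)\geq b_1\,\pi_b(\alpha)$ whenever $\alpha_i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Newton's identities say that
$\sum_{r\geq1}\psi_b(p_r)/r=-\log Q$, where
$$
\begin{aligned}
Q&:=1-b_1e_1(x)+b_2e_2(x)-b_3e_3(x)\\
 &\phantom{:}=(1-b_1x_1)-(b_1-b_2x_1)(x_2+x_3)+(b_2-b_3x_1)x_2x_3 .
\end{aligned}
$$
The hypothesis shows that the two elements
$$
D:=b_1^2-b_2=\tfrac12(2b_1^2-3b_2)+\tfrac12b_2,
\qquad
C:=b_1(2b_1^2-3b_2)+b_3
$$
lie in $A_+$. Put
$$
w:=\frac{x_1}{1-b_1x_1}, \qquad u:=b_1+Dw, \qquad v:=D+Cw+D^2w^2 .
$$
Using $(1-b_1x_1)^{-1}=1+b_1w$, one finds
$$
\frac{b_1-b_2x_1}{1-b_1x_1}=u,
\qquad
\frac{b_2-b_3x_1}{1-b_1x_1}=b_2+(b_1b_2-b_3)w=u^2-v .
$$
Therefore $Q=(1-b_1x_1)\big((1-ux_2)(1-ux_3)-v\,x_2x_3\big)$, and
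\begin{equation}
\label{log-expansion}
-\log Q=\sum_{r\geq1}\frac1r\left[\,b_1^rx_1^r+u^r(x_2^r+x_3^r)
+\left(\frac{v\,x_2x_3}{(1-ux_2)(1-ux_3)}\right)^{\!r}\,\right].
\end{equation}
Setting $x_2=x_3=0$ gives (ii), and with it (i) and (iii) when
$\alpha_2=\alpha_3=0$.

Now let $(\alpha_2,\alpha_3)\neq(0,0)$. The coefficient of
$x_2^{\alpha_2}x_3^{\alpha_3}$ in \eqref{log-expansion} is a polynomial
$\sum_{t\geq 0} g_tw^t$ with all $g_t\in A_+$. For $t\geq1$ one has
$$
w^t=\sum_{l\geq t}\binom{l-1}{t-1}b_1^{\,l-t}x_1^l .
$$
Hence $\pi_b(\alpha)=|\alpha|\,g_0$ if $\alpha_1=0$, while
$$
\pi_b(\alpha)=|\alpha|\sum_{t=1}^{\alpha_1}g_t\binom{\alpha_1-1}{t-1}b_1^{\,\alpha_1-t}
\qquad\text{if }\alpha_1\geq1 .
$$
This gives (i). Raising $\alpha_1$ by one in the last expression multiplies each term
by $b_1$ and by a real number that is at least $1$, and adds one more term in $A_+$.
This gives (iii).
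\end{proof}

\subsection{Two equal rows}

Since $\psi_b$ kills $e_k$ for $k\geq4$, it factors through the ring of symmetric
polynomials in three variables $z=(z_1,z_2,z_3)$. We compute in that ring from now
on. Set
$$
z^*:=(z_2z_3,\ z_1z_3,\ z_1z_2), \qquad
x^*:=(x_2x_3,\ x_1x_3,\ x_1x_2), \qquad
b^*:=(b_2,\ b_1b_3,\ b_3^2).
$$
The elementary symmetric polynomials of $z^*$ are $e_2(z)$, $e_1(z)e_3(z)$ and
$e_3(z)^2$, and likewise for $x^*$. Thus $\psi_b(e_k(z^*))=b_k^*\,e_k(x^*)$ for
$k=1,2,3$. As $m_{(s,s)}(z)=p_s(z^*)$, it follows that
\begin{equation}
\label{dual-power-sum}
\psi_b(m_{(s,s)})=\sum_{|\alpha|=s}\pi_{b^*}(\alpha)\,(x^*)^\alpha .
\end{equation}
Distinct $\alpha$ give distinct monomials $(x^*)^\alpha$. The second inequality in
\eqref{cubic-hypotheses} is the hypothesis of Lemma~\ref{power-sum-lemma} for $b^*$.
So that lemma applies to $\pi_{b^*}$, with $b_2$ in the role of $b_1$.

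\subsection{The general case}

\begin{proof}[Proof of Proposition~\ref{cubic-proposition}]
If $\lambda$ has more than three parts, then $m_\lambda(z)=0$. Otherwise
$m_\lambda(z)=e_3(z)^{\lambda_3}\,m_{(r+s,s)}(z)$, where $r=\lambda_1-\lambda_2$ and
$s=\lambda_2-\lambda_3$. Write $X:=x_1x_2x_3$, so that $\psi_b(e_3)=b_3X\geq 0$ and
$x_ix_i^*=X$ for each $i$. It suffices to treat $m_{(r+s,s)}$. The cases $s=0$ and
$r=0$ follow from Lemma~\ref{power-sum-lemma}(i) and \eqref{dual-power-sum}.

Let $r,s\geq1$. In $p_r(z)\,p_s(z^*)=\sum_{i,k}z_i^r(z_k^*)^s$, the six terms with
$i\neq k$ add up to $m_{(r+s,s)}$. Therefore
$$
m_{(r+s,s)}=p_r\,m_{(s,s)}-R,
\qquad\text{where}\qquad
R=\begin{cases}
e_3^s\,p_{r-s} & \text{if } r>s,\\
3e_3^r & \text{if } r=s,\\
e_3^r\,m_{(s-r,s-r)} & \text{if } r<s.
\end{cases}
$$
We must show that $F:=\psi_b(p_r)\,\psi_b(m_{(s,s)})$ satisfies $F\geq\psi_b(R)$.
Both factors of $F$ have their coefficients in $A_+$. So it is enough to find, for
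each term of $\psi_b(R)$, contributions to the same monomial in $F$ whose sum is at
least as large.

\vskip.1in
\noindent
{\sf The case $r>s$.}
The terms of $\psi_b(R)$ are $b_3^s\,\pi_b(\alpha)\,x^\alpha X^s$ with
$|\alpha|=r-s$. Choose $i$ with $\alpha_i\geq1$, and factor
$x^\alpha X^s=x^{\alpha+s\eps_i}\cdot(x_i^*)^s$. By
Lemma~\ref{power-sum-lemma}(ii),(iii), this factorization contributes
$$
\pi_b(\alpha+s\eps_i)\,\pi_{b^*}(s\eps_i)\ \geq\ (b_1b_2)^s\,\pi_b(\alpha)
\ \geq\ b_3^s\,\pi_b(\alpha).
$$

\vskip.1in
\noindent
{\sf The case $r=s$.}
Here $\psi_b(R)=3b_3^rX^r$. Each of the three factorizations
$X^r=x_i^r\cdot(x_i^*)^r$ contributes $(b_1b_2)^r\geq b_3^r$.

\vskip.1in
\noindent
{\sf The case $r<s$.}
The terms of $\psi_b(R)$ are $b_3^r\,\pi_{b^*}(\alpha)\,(x^*)^\alpha X^r$ with
$|\alpha|=s-r$. Choose $i$ with $\alpha_i\geq1$. The factorization
$(x^*)^\alpha X^r=x_i^r\cdot(x^*)^{\alpha+r\eps_i}$ contributes
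$$
\pi_b(r\eps_i)\,\pi_{b^*}(\alpha+r\eps_i)\ \geq\ (b_1b_2)^r\,\pi_{b^*}(\alpha)
\ \geq\ b_3^r\,\pi_{b^*}(\alpha).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three-variable-theorem}]
A monomial involves finitely many variables, so we may assume that each $y^{(t)}$ is
finite. Let $A$ be the polynomial ring in these variables, ordered coefficientwise,
and let $b_k=\prod_t e_k(y^{(t)})$. Then $\varphi_a=\psi_b$. Multiplying the
inequalities of Lemma~\ref{Newton-lemma} over the $d$ sets of variables gives
$$
b_1^2\geq2^d\,b_2, \qquad b_2^2\geq(\tfrac32)^d\,b_1b_3, \qquad b_1b_2\geq3^d\,b_3 .
$$
Since $d\geq1$, these imply \eqref{cubic-hypotheses}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{e-positivity-corollary}]
Take $a_k=e_k(x_1,x_2,x_3)e_k(y)$, and let $t$ be another set of variables. The dual
Cauchy identity gives
$$
\sum_\gamma\varphi_a(e_\gamma)\,m_\gamma(t)
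=\sum_\lambda\varphi_a(m_\lambda)\,e_\lambda(t).
$$
The coefficient of $m_\alpha$ in $e_\gamma$ equals that of $m_\gamma$ in $e_\alpha$.
So the coefficient of $x^\alpha y^\beta$ on the left is $(e_\alpha\odot e_\beta)(t)$.
On the right it is an $\NN$-combination of the $e_\lambda(t)$, by
Theorem~\ref{three-variable-theorem}.
\end{proof}

\begin{remark}
The ratio $\frac32$ in the first inequality of \eqref{cubic-hypotheses} cannot be
lowered. By \eqref{log-expansion}, the coefficient of $x_1x_2x_3$ in $\psi_b(p_3)$ is
$3C$, which equals $3b_1(2b_1^2-3b_2)$ when $b_3=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Hutchinson-theorem}}
\label{Hutchinson-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $a$ be as in the theorem, and abbreviate $S_\lambda:=\varphi_a(s_\lambda)$. By
Section~\ref{review-section}, the theorem amounts to $S_\lambda\geq0$ for all
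$\lambda$. We prove this together with a decay estimate along dominance order.
Carrying such an estimate through an induction is in the spirit of Dobrushin's
argument for lattice gases; see \cite{ScottSokal}. Here, however, one can neither
divide by elements of $A$ nor take their maximum. Inverting a real matrix will take
the place of both operations.

\begin{proposition}
\label{decay-proposition}
Under the hypotheses of Theorem~\ref{Hutchinson-theorem}, every partition $\lambda$
satisfies
\begin{equation}
\label{decay}
S_\lambda\geq0
\qquad\text{and}\qquad
S_\mu\leq4^{\,n(\lambda)-n(\mu)}S_\lambda \quad\text{for all }\mu\preceq\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Note first that if \eqref{decay} holds for $\nu+\omega_k$, then
Lemma~\ref{Pieri-lemma}(i) gives
\begin{equation}
\label{one-column}
a_kS_\nu\ \leq\ \tfrac32\,S_{\nu+\omega_k}.
\end{equation}

The empty partition satisfies \eqref{decay}. Fix a nonempty $\lambda$. By induction,
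assume \eqref{decay} for all partitions of smaller size, and for all partitions
strictly below $\lambda$ in dominance order. Let $H$ be the set of heights of the
columns of $\lambda$, and put
$$
U_k:=a_kS_{\lambda-\omega_k} \qquad\text{for } k\in H.
$$
Each $U_k$ lies in $A_+$, by induction.

\vskip.1in
\noindent
{\sf Bounding the lower terms by the $U_k$.}
Given $\mu\prec\lambda$, choose $\nu,i,j,\kappa$ as in Lemma~\ref{Pieri-lemma}(ii).
Write $j(\mu):=j$, which lies in $H$, and $h:=j-i+1\geq 1$. Two applications of the
Pieri rule show that $e_{i-1}e_{j+1}s_\nu-s_\kappa$ is an $\NN$-combination of Schur
functions $s_\rho$ with $\rho\prec\kappa$. For these, $S_\rho\geq 0$ by induction.
This gives the first inequality in
$$
S_\kappa
\ \leq\ a_{i-1}a_{j+1}S_\nu
\ \leq\ 9^{-h}a_ia_jS_\nu
\ \leq\ \tfrac32\cdot9^{-h}\,U_j
\ \leq\ \tfrac23\cdot4^{-h}\,U_j .
$$
The second is \eqref{Hutchinson-hypothesis} multiplied by $S_\nu\geq0$. The third is
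\eqref{one-column} for the smaller partition $\nu+\omega_i=\lambda-\omega_j$,
multiplied by $a_j$. The fourth holds because $(4/9)^h\leq4/9$.

Now apply \eqref{decay} for $\kappa$, and recall that $h=n(\kappa)-n(\lambda)$. We
obtain
\begin{equation}
\label{lower-terms}
S_\mu\ \leq\ \tfrac23\cdot4^{\,n(\lambda)-n(\mu)}\,U_{j(\mu)}
\qquad\text{for all }\mu\prec\lambda .
\end{equation}

\vskip.1in
\noindent
{\sf Bounding the $U_k$ by $S_\lambda$.}
For each $k\in H$, Lemma~\ref{Pieri-lemma}(i) gives
$U_k=S_\lambda+\sum_{\mu\in L_k}S_\mu$, where
$\sum_{\mu\in L_k}4^{\,n(\lambda)-n(\mu)}\leq\frac12$. Substituting
\eqref{lower-terms} yields
\begin{equation}
\label{linear-system}
U_k-\sum_{j\in H}N_{kj}U_j\ \leq\ S_\lambda \qquad\text{for all } k\in H.
\end{equation}
Here $N=(N_{kj})$ is a square matrix of nonnegative real numbers whose row sums are
at most $\frac23\cdot\frac12=\frac13$. Consequently the real matrix
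$(1-N)^{-1}=\sum_{r\geq0}N^r$ has nonnegative entries, and its row sums $c_k$ lie in
$[1,\frac32]$. Take the linear combination of the inequalities \eqref{linear-system}
prescribed by row $k$ of this matrix. The result is
$$
U_k\ \leq\ c_kS_\lambda \qquad\text{for all } k\in H.
$$

Since $H$ is nonempty, this shows that $S_\lambda\geq c_k^{-1}U_k\geq0$. Hence
$U_k\leq\frac32S_\lambda$ for every $k\in H$. Substituting this into
\eqref{lower-terms} gives the second half of \eqref{decay}.
\end{proof}

Theorem~\ref{Hutchinson-theorem} follows.

\begin{remark}
The real polynomial $1+a_1t+a_2t^2$ shows that $9$ cannot be replaced in
\eqref{Hutchinson-hypothesis} by any number less than $4$. We do not know whether $4$
itself suffices in every ordered algebra.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{many-variable-theorem}}
\label{many-variable-section}
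%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In each part we check \eqref{Hutchinson-hypothesis} and apply
Theorem~\ref{Hutchinson-theorem}. Fix $1\leq i\leq j$ and put $h=j-i+1$.

\vskip.1in
\noindent
{\sf Part (i).}
Order $(\Lambda\otimes\RR)^{\otimes d}$ by Schur-positivity. This is an ordered
algebra, by the Littlewood--Richardson rule. The first claim of
Lemma~\ref{Newton-lemma}, multiplied over the $d$ factors, gives
$E_iE_j\geq E_{i-1}E_{j+1}$. Since
$\binom{i-1}2+\binom{j+1}2=\binom i2+\binom j2+h$ and $9q\leq 1$, one has
$$
9^h\,a_{i-1}a_{j+1}
=(9q)^h\,q^{\binom i2+\binom j2}E_{i-1}E_{j+1}
\ \leq\ q^{\binom i2+\binom j2}E_iE_j=a_ia_j .
$$

\vskip.1in
\noindent
{\sf Part (ii).}
As before we may assume that all sets of variables are finite. Use the
coefficientwise order. If $j+1>p$, then $E_{j+1}=0$ and there is nothing to check.
Otherwise
$$
\frac{j+1}{i}=\prod_{k=i}^{j}\frac{k+1}{k}
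\ \geq\ \left(\frac{p}{p-1}\right)^{h}\ \geq\ \exp(h/p).
$$
The second claim of Lemma~\ref{Newton-lemma}, multiplied over the $d$ factors, now
gives
$$
E_iE_j\ \geq\ \exp(hd/p)\,E_{i-1}E_{j+1}\ \geq\ 9^h\,E_{i-1}E_{j+1},
$$
because $d/p\geq\frac{11}5>\log9$. This finishes the proof of
Theorem~\ref{many-variable-theorem}.

\end{document}
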